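# Fractional delay in the loss of stability of invariant tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** *When a parameter moving at speed $\varepsilon$ carries an equilibrium or a cycle of an analytic system through an oscillatory instability, the instability appears only after the parameter has changed by an amount of order one. We prove that this fails for quasi-periodic motions with $d\ge2$ frequencies, and we find the law that replaces it. For almost all frequencies and almost every analytic system the delay is $\varepsilon^{\alpha+o(1)}$. Here $\alpha=d/(2d+1)$ if the frequency ratios drift with the parameter, and $\alpha=(d-1)/(2d-1)$ if the frequencies are fixed by an external forcing. For badly approximable frequencies the upper and lower bounds agree up to a constant factor.*

## 1. Introduction

In an experiment a bifurcation is usually observed by sweeping a parameter slowly through its critical value. What one sees can differ greatly from the static bifurcation diagram, because the system may keep following a regime that has become unstable. This delay is familiar, for instance, in models of nerve excitation [BER]. In the classical route to turbulence [RT] the first regime to lose stability is an equilibrium, the second is a cycle, and the next is a quasi-periodic motion on a torus. One would like to know the delay at each of these steps.

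The first two steps are well understood. After an example of Shishkova [Sh], Neishtadt [N1] proved that in analytic systems the loss of stability is delayed by an amount independent of the speed $\varepsilon$ of the sweep. For finitely differentiable systems only a delay of order $(\varepsilon|\log\varepsilon|)^{1/2}$ can be guaranteed. Cycles and periodic forcing, where resonances limit the delay, are studied in [NST] and [Su], and maps in [Ba]. See [NT] for a survey and [N2] for recent results on the maximal delay.

For tori the static bifurcation has been analysed in [CI] and [BB]. As far as we know, it has remained open whether Neishtadt's theorem extends to them. The new difficulty is that resonances between the normal frequency and the frequencies of the torus accumulate at the bifurcation point.

We show that the theorem does not extend, and we determine the order of the delay. It is fixed by a competition between small divisors and the exponential decay of Fourier coefficients. A competition of this kind is known to produce fractional exponents in averaging and in the splitting of separatrices under fast quasi-periodic forcing [Si], [DGJS].

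Let $\tau=\varepsilon t$ be the parameter, and let a prime denote $d/d\tau$. We consider systems
$$
\begin{aligned}
\varepsilon\theta'&=\omega+\tau\omega_1+\Theta,\\
\varepsilon z'&=(i\nu+\tau\lambda)z+Z,\\
\varepsilon w'&=\Gamma w+W,
\end{aligned}\tag{1.1}
$$
where $\theta\in\mathbb T^d$ with $d\ge2$, $z\in\mathbb C$, and $w\in\mathbb R^m$ with $m\ge0$. We write $u=(z,w)$ and $x=(\theta,u)$. The functions $\Theta,Z,W$ are real analytic in $(\theta,u,\tau,\varepsilon)$, with bounded holomorphic extensions to $|\mathrm{Im}\,\theta_j|,|u|,|\tau|,|\varepsilon|<\rho$, and
$$
\Theta,\,W=O(|u|^2+|\tau|^2+|\varepsilon|),\qquad Z=O(|u|^3+|\tau|^2+|\varepsilon|).\tag{1.2}
$$
Every analytic system takes this form near a Hopf bifurcation of a reducible Diophantine torus; see Appendix A2. For $k\in\mathbb R^d$ we put $|k|=\sum|k_j|$.

**Assumptions.**

(a) *One has $a:=\mathrm{Re}\,\lambda>0$, and the eigenvalues of $\Gamma$ have negative real parts.*

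(b) *There are $\gamma>0$ and $\sigma\ge d-1$ such that $|k\cdot\omega+j\nu|\ge\gamma\max\{1,|k|\}^{-\sigma}$ for all nonzero $(k,j)\in\mathbb Z^d\times\mathbb Z$ with $|j|\le3$.*

(c) *Either $\omega_1=0$ and $\Theta\equiv0$ (the* rigid *case), or $\omega$ and $\omega_1$ are linearly independent (the* drifting *case).*

The rigid case describes a forcing with fixed frequencies. The drifting case is the generic one for an autonomous system. By (a) we can choose the coordinates $w$ so that $\Gamma w\cdot w\le-b|w|^2$ with $b>0$.

Set $\kappa=\sigma$ in the rigid case and $\kappa=\sigma+1$ otherwise, and define
$$
N=\varepsilon^{-1/(2\kappa+1)},\qquad T=N^{-\kappa}=\varepsilon^{\kappa/(2\kappa+1)},\qquad\text{so that }\ T^2=\varepsilon N .\tag{1.3}
$$
The linear model of Appendix A1 suggests that $T$ is the delay and that $N$ is the order of the harmonics responsible for it.

**Definition 1** (Entry and exit). *Given small constants $r,\tau_*>0$, let $R(\tau)=r\max\{T,|\tau|\}^{1/2}$. A solution* enters *at $\tau_0\in[-\tau_*,-T]$ if $|u(\tau_0)|\le R(\tau_0)$. Its* phase *is $\theta(0)$. Its* exit time *is the infimum of the $\tau\in(0,\tau_*)$ with $|u(\tau)|>R(\tau)$, and it is $\tau_*$ if there is no such $\tau$.*

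The amplitude $\sqrt\tau$ is that of the oscillation born in a supercritical static bifurcation. At the exit time the instability is therefore fully developed.

No upper bound on the delay can hold for all systems, since $u=0$ may happen to be invariant. We therefore replace $Z$ by
$$
Z+\tau^2g(\theta),\qquad g(\theta)=\sum_{k\in\mathbb Z^d}\xi_k\,e^{-2\rho|k|}e^{ik\cdot\theta},\tag{1.4}
$$
where the $\xi_k$ are independent and uniformly distributed in the unit disc of $\mathbb C$. This preserves (1.2) and the assumptions. A property that holds for *every* system (1.1) and almost every $g$ is prevalent in the sense of [HSY].

**Theorem 1.** *Assume* (a) *and* (b). *For every small $r$ there are $\tau_*,c,C,\varepsilon_0>0$ with the following property. For all $g$ and $0<\varepsilon<\varepsilon_0$, every entering solution satisfies $|u(\tau)|\le CT^2$ for $|\tau|\le cT$. In particular its exit time is at least $cT$.*

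**Theorem 2.** *There is $\sigma_0>d-1$, depending only on $d$, such that the following holds under* (a), (b), (c) *when $\sigma\le\sigma_0$. Fix $\beta>0$, and take $r$ and then $\tau_*$ small enough. There is a constant $C_+$ such that, with*
$$
\chi=\frac{\sigma(\sigma+2-d)}{d-1},\qquad T_+=C_+\,T\,N^{(\chi-1)/2},
$$
*the following statements hold for almost every $g$ and all $0<\varepsilon<\varepsilon_0(g)$.*

(i) *There is a closed set $\mathcal E_\varepsilon\subset\mathbb T^d$, of normalized measure at most $e^{-N}$, such that every solution entering at some $\tau_0\le-T_+$ with phase outside $\mathcal E_\varepsilon$ has exit time at most $T_+$.*

(ii) *Let $-\tau_*\le\tau_0\le-T_+$. Suppose that $|\tau_0|\le\varepsilon^\beta$, or that $\Theta$ depends on $(\tau,\varepsilon)$ only. Then the initial data at $\tau_0$ with exit time larger than $T_+$ fill a fraction $O(e^{-N})$ of $\mathbb T^d\times\{|u|\le R(\tau_0)\}$.*

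For a given $\tau_0\le-T_+$, call *delay* the infimum of the exit times of the solutions entering at $\tau_0$.

**Corollary.** *Assume* (a) *and* (c). *Let $\alpha=(d-1)/(2d-1)$ in the rigid case and $\alpha=d/(2d+1)$ in the drifting case.*

(i) *If* (b) *holds with $\sigma=d-1$, then for almost every $g$ and all small $\varepsilon$ the delay lies between $c\,\varepsilon^\alpha$ and $C_+\varepsilon^\alpha$.*

(ii) *For Lebesgue almost every $(\omega,\nu)$ and every $\eta>0$, if $r$ and $\tau_*$ are small, then for almost every $g$ and all small $\varepsilon$ the delay lies between $\varepsilon^{\alpha+\eta}$ and $\varepsilon^{\alpha-\eta}$.*

*Remarks.* (1) For two frequencies the exponents are $1/3$ and $2/5$. An example with $\sigma=d-1$ is $\omega=(1,(1+\sqrt5)/2)$, $\nu=1/5$. As $d\to\infty$ both exponents increase to $1/2$, the exponent for finitely differentiable systems.

(2) The bounds do not depend on the entry time. For equilibria, by contrast, an earlier entry gives a later exit over a range of order one.

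(3) Theorem 2 holds for all small $\varepsilon$, with no Cantor set of excluded values. No condition on the cubic coefficient of the Hopf bifurcation is needed.

(4) The lower bound follows Neishtadt's method of many normalization steps [N1], in the quasi-periodic form used in [Si] and [JRV]. The main point of the paper is the upper bound. We do not compute the exponentially small distance between the attracting and the repelling slow manifolds. We show instead that following the torus for a long time determines one Fourier coefficient of $g$ almost exactly.

Section 2 constructs an approximate slow manifold, and Section 3 proves Theorem 1. Section 4 estimates from below the response to one resonant harmonic. Sections 5 and 6 prove Theorem 2 and the Corollary. The auxiliary arguments are in the Appendices.

Constants $c,C$ are independent of $\varepsilon$ and $g$. Unless stated otherwise they are also independent of three auxiliary constants $r,\delta_0,Q$, which are fixed in this order. Then $\varepsilon$ is taken small.

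## 2. Slow manifold and Floquet covector

Write the system, including the term (1.4), as $\varepsilon x'=F(x,\tau)$. By (1.2) and analyticity,
$$
\partial_u\Theta,\ \partial_uW,\ \partial_u^2Z=O(|u|+|\tau|+\varepsilon),\qquad \partial_uZ=O(|u|^2+|\tau|^2+\varepsilon).\tag{2.1}
$$
Differentiation in $\theta$ preserves the bounds (1.2) and (2.1).

We use coordinates $(\theta,z,\bar z,w)$. The components of a covector $p$ are $p_\theta,p_z,p_{\bar z},p_w$. For $f=\sum_nf_n(\tau)e^{in\cdot\varphi}$ holomorphic in $\tau$, set
$$
\|f\|_{s,S}=\sum_n e^{s|n|}\sup_{|\tau|<S}|f_n(\tau)| .
$$
This is a Banach algebra norm.

**Lemma 1.** *There is $c_0\in(0,\rho]$ such that, for all $g$ and small $\varepsilon$, one can find*
$$
X=(\varphi+h,\,U),\qquad p=dz+v,\qquad \Omega=\omega+\tau\omega_1+\tilde\Omega,\qquad \Lambda=i\nu+\tau\lambda+\tilde\Lambda
$$
*with the following properties. The functions $h,U,v$ of $(\varphi,\tau)$ and $\tilde\Omega,\tilde\Lambda$ of $\tau$, and their first $\varphi$-derivatives, are $O(T^2)$ in the norm $\|\cdot\|_{\rho/4,T}$. With $\partial_\Omega=\Omega\cdot\partial_\varphi+\varepsilon\partial_\tau$, one has in the same norm*
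$$
\partial_\Omega X=F(X,\tau)+O(e^{-c_0N}),\qquad
\partial_\Omega p+p\,\partial_xF(X,\tau)=\Lambda p+O(e^{-c_0N}).\tag{2.2}
$$
*For real arguments, $X$ is a real point of phase space and $\Omega$ is real. In the rigid case $h=0$ and $\Omega=\omega$.*

*Proof.* Let $Y=(h,U,v,\tilde\Omega,\tilde\Lambda)$, where $h$ and $v_z$ have zero average. Let $\mathcal A_u=\mathrm{diag}(i\nu,-i\nu,\Gamma)$ and $\mathcal A=\mathrm{diag}(0,\mathcal A_u)$. The error in the two equations (2.2) is $E(Y)=\mathcal LY+\mathcal N(Y)$, where
$$
\mathcal LY=\big(\omega\cdot\partial_\varphi h+\tilde\Omega,\ \ \omega\cdot\partial_\varphi U-\mathcal A_uU,\ \ \omega\cdot\partial_\varphi v+v(\mathcal A-i\nu)-\tilde\Lambda\,dz\big).
$$
With $\partial_1=\partial_\Omega-\omega\cdot\partial_\varphi$, the three components of $\mathcal N$ are
$$
\begin{gathered}
\partial_1h-\Theta(X),\qquad \partial_1U-F_u(X)+\mathcal A_uU,\\
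\partial_1v+\partial_xZ(X)+v(\partial_xF(X)-\mathcal A)-(\tau\lambda+\tilde\Lambda)v .
\end{gathered}
$$

By (a) and (b), $\mathcal L$ can be inverted mode by mode, and
$$\|\mathcal L^{-1}f\|_{s-\vartheta,S}\le C\vartheta^{-\sigma}\|f\|_{s,S}.$$

For $s\le\rho/2$ and $S\le2T$ we estimate the compositions by expanding in powers of $h$ and $U$. Since $\varepsilon\le T^2$, the bounds (1.2) and (2.1) give $\|E(0)\|\le CT^2$. Suppose that $Y$, $Y+\Delta$ and their $\varphi$-derivatives have norm at most $T$. Then the same bounds give
$$
\|\mathcal N(Y+\Delta)-\mathcal N(Y)\|\le C\big(T\|\Delta\|+T\|\partial_\varphi\Delta\|+\varepsilon\|\partial_\tau\Delta\|\big).
$$
In the rigid case we keep $h=\tilde\Omega=0$. The first component of $E$ then vanishes, and the middle term above is absent.

Start from $Y_0=0$, $s=\rho/2$, $S=2T$, and put $Y_{j+1}=Y_j-\mathcal L^{-1}E(Y_j)$. Then $E(Y_{j+1})=\mathcal N(Y_{j+1})-\mathcal N(Y_j)$. At step $j$ reduce $s$ by $2\vartheta_j$ and $S$ by $\vartheta_jT$. Cauchy's estimates give
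$$
\|E(Y_{j+1})\|\le C\big(T\vartheta_j^{-\kappa}+\varepsilon T^{-1}\vartheta_j^{-\sigma-1}\big)\|E(Y_j)\|.
$$

Perform $J=\lfloor cN\rfloor$ steps, with
$$\vartheta_j=\tfrac1{24}\min\{1,\rho\}\big(J^{-1}+(j+1)^{-2}\big).$$
At the end $s\ge\rho/4$ and $S\ge T$. We have $T=N^{-\kappa}$ and $\varepsilon/T=N^{-\kappa-1}$, so the factor above is at most $1/2$ if $c$ is small.

The increments and their $\varphi$-derivatives then sum to at most $CT^2\sum_j(j+1)^{2\sigma+2}2^{-j}$. This is $O(T^2)$, which justifies the bound $T$ assumed at each step. The final error is at most $2^{-J}$. The iteration preserves the reality of $X$ and $\Omega$. ∎

## 3. Passage through the bifurcation

**Definition 2** (Approximate solutions). *A* $D$-solution *is a Lipschitz curve with $|\varepsilon x'-F(x,\tau)|\le D$ almost everywhere.*

Definition 1 applies to such curves as well.

**Lemma 2.** *There are $c_1\in(0,1/2]$ and $0<c_2\le\min\{1,c_0\}$ such that, if $r$ and then $\tau_*$ are small, every $e^{-\rho N}$-solution entering at $\tau_0$ has the following properties.*

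(i) *$|u|\le R$ on $[\tau_0,-T]$, and $|u|\le4R$ on $[-T,c_1T]$.*

(ii) *For $|\tau|\le c_1T$ one has $|x(\tau)-X(\varphi(\tau),\tau)|\le e^{-c_2N}$, where*
$$
\varphi(\tau)=\varphi_0+\frac1\varepsilon\int_0^\tau\Omega,\tag{3.1}
$$
*and $\varphi_0$ is determined by $\varphi_0+h(\varphi_0,0)=\theta(0)$.*

*Proof.* If $a|\tau|\le b/2$, then (1.1) and (1.2) give
$$
\frac\varepsilon2(|u|^2)'\le a\tau|u|^2-\frac b2|w|^2+C|w||u|^2+C|u|\big(|u|^3+\tau^2+\varepsilon\big).
$$
The second and third terms together are at most $C|u|^4$. Hence
$$
\varepsilon|u|'\le(a\tau+C|u|^2)|u|+C(\tau^2+\varepsilon).\tag{3.2}
$$
Let $-\tau_*\le\tau\le-T$ and $|u|=r|\tau|^{1/2}$. The right-hand side of (3.2) is then at most $-\frac a4r|\tau|^{3/2}$. This is smaller than $\varepsilon R'(\tau)$, because $\tau^2/\varepsilon\ge N$. So $|u|\le R$ up to time $-T$.

For $|\tau|\le T$ introduce coordinates $(\psi,y)$ by $x=X(\psi,\tau)+(0,y)$, and put $E=e^{-c_0N}$. By (2.1) and Lemma 1,
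$$
\begin{aligned}
\varepsilon\psi'&=\Omega+O\big((|y|+T)|y|+E\big),\\
\varepsilon y_z'&=(i\nu+\tau\lambda)y_z+O\big((|y|^2+T^2)|y|+E\big),\\
\varepsilon y_w'&=\Gamma y_w+O\big((|y|+T)|y|+E\big).
\end{aligned}
$$
Initially $|y(-T)|\le2r\sqrt T$. As long as $|y|\le3r\sqrt T$, the argument that led to (3.2) gives
$$
\varepsilon|y|'\le(a\tau+Cr^2T)|y|+CE .
$$
Choose $c_1\le1/2$ with $ac_1^2\le c_0/2$, and $r$ with $Cr^2\le\min\{a,c_0\}/8$. For $-T\le\tau\le c_1T$, Gronwall's inequality yields
$$
|y(\tau)|\le2r\sqrt T\,e^{-aT(\tau+T)/(8\varepsilon)}+C\varepsilon^{-1}e^{-c_0N/2}.
$$
Thus $|y|<3r\sqrt T$ throughout, which proves (i).

For $|\tau|\le c_1T$ we obtain $|y|\le e^{-aN/16}+e^{-c_0N/3}$. Integrating the equation for $\psi$ from $\tau=0$ proves (ii). ∎

Since $U=O(T^2)$, Theorem 1 follows.

## 4. Response to a resonant harmonic

From now on (c) is assumed. Note that $\chi\ge1$, with equality for $\sigma=d-1$. The following lemma is proved in Appendix A3.

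**Lemma 3.** *For every small $\delta_0>0$ and all small $\varepsilon$ there is $k\in\mathbb Z^d$, independent of $g$, such that*
$$
\delta_0N^{-\sigma}\le\delta:=k\cdot\omega-\nu\le2\delta_0N^{-\sigma},\qquad N^\chi\le|k|\le C(\delta_0)N^\chi .
$$
*In the drifting case one also has $|k|\le C|k\cdot\omega_1|$.*

Fix this $k$ and set
$$
\mu=\lambda-ik\cdot\omega_1,\qquad \ell=\frac{\delta}{|\mu|},\qquad A=\frac{a\ell^2}{\varepsilon},\qquad T_0=12\ell .
$$
In the rigid case $\mu=\lambda$. In the drifting case $|\mu|$ is comparable to $|k|$. In both cases $\ell\le C\delta_0T$, so for small $\delta_0$
$$
2T_0\le c_1T,\qquad 37A\le\min\{c_2,\rho/4\}\,N .\tag{4.1}
$$

We choose $\sigma_0$ so that, for $\sigma\le\sigma_0$ and $\varepsilon\to0$, one has $A\ge N^{1/2}$ and
$$
|\mu|T\to0,\qquad \frac{|\mu|T^2}{\ell}\to0,\qquad |\mu|^{1/2}\big(|k|T^2+|\mu|\sqrt\varepsilon\big)\to0,\qquad \varepsilon N^\chi\to0 .\tag{4.2}
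$$
This is possible for the following reason. For $\sigma=d-1$, the numbers $A$ and $|k|$ are of order $N$, the number $\ell$ is of order $T$, and all four quantities in (4.2) are $O(N^{1-d})$. In general each of these quantities is comparable to a power of $N$ whose exponent depends continuously on $\sigma$.

In particular, every fixed power of $\varepsilon$ is $e^{o(A)}$.

Let $\varphi(\tau)$ be given by (3.1), with any real $\varphi_0$. Put $G(\tau)=\exp(-\varepsilon^{-1}\int_0^\tau\Lambda)$ and
$$
I_+=\int_{-T_0}^{T_0}\tau^2p_z\,e^{ik\cdot(\varphi+h)}G\,d\tau,\qquad
I_-=\int_{-T_0}^{T_0}\tau^2p_{\bar z}\,e^{-ik\cdot(\varphi+h)}G\,d\tau ,
$$
where $p$ and $h$ are evaluated at $(\varphi(\tau),\tau)$. Since $\tilde\Lambda=O(T^2)=o(\ell)$, on the interval of integration
$$
|G(\tau)|=e^{-a\tau^2/(2\varepsilon)+o(A)}.\tag{4.3}
$$

**Lemma 4.** *If $\delta_0$ is small, then $|I_+|-|I_-|\ge e^{-16A}$, uniformly in $g$ and $\varphi_0$.*

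*Proof.* Expand
$$p_ze^{ik\cdot h}=\sum_na_n^+(\tau)e^{in\cdot\varphi},\qquad p_{\bar z}e^{-ik\cdot h}=\sum_na_n^-(\tau)e^{in\cdot\varphi}.$$
By Lemma 1 and (4.2), both functions have norm at most $2$ in $\|\cdot\|_{\rho/4,T}$, and $a_0^+=1+O(|k|T^2)$. Up to factors of modulus one, the terms of $I_\pm$ are
$$
I_n^\pm=\int_{-T_0}^{T_0}\tau^2a_n^\pm\,e^{S_n^\pm/\varepsilon}d\tau,\qquad S_n^\pm(\tau)=\int_0^\tau\big(i(n\pm k)\cdot\Omega-\Lambda\big).
$$
For real $\tau$ one has $|e^{S_n^\pm/\varepsilon}|=|G|$. We show that $I_0^+$ dominates.

*High harmonics.* By (4.1) and (4.3), the terms with $|n|>N$ contribute $O(e^{-36A})$ in total.

*Non-resonant harmonics.* Let $|n|\le N$, with $n\ne0$ when the sign is $+$. Put $\delta_n^+=n\cdot\omega$ and $\delta_n^-=n\cdot\omega-2\nu$. By (b), $|\delta_n^\pm|\ge\gamma N^{-\sigma}$. For complex $|\tau|\le2T_0$,
$$
(S_n^\pm)'=i\delta_n^\pm+O(|\mu|\ell)=i\delta_n^\pm+O(\delta_0N^{-\sigma}).
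$$
Here we used $\Omega=\omega$ in the rigid case, and $|n|\le|k|\le C|\mu|$ in the drifting case.

Hence, for small $\delta_0$, the function $\mathrm{Re}\,S_n^\pm$ decreases in the direction $i\,\mathrm{sign}\,\delta_n^\pm$ at rate at least $\frac12\gamma N^{-\sigma}\ge aT_0$. Replace $[-T_0,T_0]$ by the other three sides of the rectangle of height $T_0$ built in that direction. By (4.3), $\mathrm{Re}\,S_n^\pm/\varepsilon\le-36A$ on these sides. So these terms also contribute $O(e^{-36A})$ in total.

*The resonant harmonic.* Write $S=S_0^+$. Then
$$
S'=i\delta-\mu\tau+f(\tau),\qquad f=ik\cdot\tilde\Omega-\tilde\Lambda=O(|\mu|T^2).
$$
For $|\tau|\le T/2$, Cauchy's estimates give $f'=O(|\mu|T)$ and $f''=O(|\mu|)$. By Rouché's theorem, $S'$ has a zero $\tau_s=i\delta/\mu+O(T^2)$. Since $\mathrm{Im}(i\delta/\mu)=a\ell/|\mu|$, (4.2) gives
$$
|\tau_s|=(1+o(1))\ell,\qquad |\mu|\,|\mathrm{Im}\,\tau_s|\le2a\ell .
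$$

In the rectangle $|\mathrm{Re}\,\tau|\le T_0$, $|\mathrm{Im}\,\tau|\le|\mathrm{Im}\,\tau_s|$ we have $|S'|\le|\mu|(|\mathrm{Re}\,\tau|+4\ell)$. Integrating vertically from the real axis and using (4.3), we get
$$
\Big|\mathrm{Re}\,S(\tau)+\frac a2(\mathrm{Re}\,\tau)^2\Big|\le2a\ell\,|\mathrm{Re}\,\tau|+9a\ell^2 .
$$
Thus $\mathrm{Re}\,S(\tau_s)/\varepsilon\ge-15A$, while $\mathrm{Re}\,S/\varepsilon\le-39A$ on the vertical sides. Up to an error $O(e^{-39A})$, we may therefore integrate along the horizontal segment through $\tau_s$.

On that segment write $\tau=\tau_s+s$. Then
$$
S(\tau)=S(\tau_s)-\tfrac12\mu_ss^2+O(|\mu||s|^3),\qquad \mu_s=\mu-f'(\tau_s)=\mu+o(1).
$$
Since $|\mu||s|\to0$ uniformly, $\mathrm{Re}(S(\tau)-S(\tau_s))\le-as^2/4$. The range of $s$ contains $[-10\ell,10\ell]$, so the Gaussian tails are smaller than any power of $\varepsilon$. Comparing with the Gaussian integral, the integral over the segment equals
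$$
e^{S(\tau_s)/\varepsilon}\Big[\Big(\tau_s^2+\frac{\varepsilon}{\mu_s}\Big)\Big(\frac{2\pi\varepsilon}{\mu_s}\Big)^{1/2}
+O\Big(\ell^2\sqrt\varepsilon\,\big(|k|T^2+|\mu|\sqrt\varepsilon\big)\Big)\Big].
$$
By (4.2) and $\varepsilon=o(\ell^2)$, the bracket has modulus at least $\ell^2(\varepsilon/|\mu|)^{1/2}=e^{o(A)}$. Hence $|I_0^+|\ge e^{-15A+o(A)}$, and the lemma follows. ∎

The constant $\delta_0$ is now fixed.

## 5. Comparison of canards

For a large constant $Q$ set
$$
T_1=\big(4Q\varepsilon N^\chi/a\big)^{1/2},\qquad H(\tau)=e^{a\tau^2/(4\varepsilon)},\qquad D=e^{-QN^\chi}=\frac1{H(T_1)} .
$$
We take $Q\ge\max\{a,2\rho,4\}$, so that $T_1\ge T$. By (4.2), $T_1\to0$.

**Definition 3** (Canards). *A* canard *for $(g,\varepsilon)$ is a $D$-solution on $[-T_1,T_1]$ which enters at $-T_1$ and satisfies $|u|\le R$ on $[0,T_1]$.*

Let $M(\tau)=|\tau|+\sqrt\varepsilon$ and $r_1=4r/\sqrt{c_1}$. Every canard satisfies
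$$
|u(\tau)|\le r_1M(\tau)^{1/2},\qquad|\tau|\le T_1 .\tag{5.1}
$$
For $|\tau|\ge c_1T$ this follows from the definition and Lemma 2(i). For $|\tau|\le c_1T$ it follows from $|u|\le CT^2\le C\varepsilon^{2/3}$.

In the rest of this section $g$ and $\tilde g$ differ only in the harmonic $k$ of Lemma 3:
$$
\tilde g-g=\eta\,e^{ik\cdot\theta},\qquad\eta=(\tilde\xi_k-\xi_k)e^{-2\rho|k|}.
$$
We suppose that $x$ and $\tilde x$ are canards for $(g,\varepsilon)$ and $(\tilde g,\varepsilon)$ *with the same phase*. Lift their angles to $\mathbb R^d$ so that they agree at $\tau=0$, and put $\Delta=\tilde x-x$.

**Lemma 5.** *If $r$ is small, then $|\Delta(\tau)|\le C\varepsilon^{-1/4}(|\eta|+D/\varepsilon)\,H(\tau)$ for $|\tau|\le T_1$.*

*Proof.* Let
$$
P=\sup_{|\tau|\le T_1}H^{-1}\max\big\{M^{1/2}|\Delta_\theta|,\ |\Delta_z|,\ |\Delta_w|\big\}.
$$
The region (5.1) is convex for each $\tau$, and $\tau^2+\varepsilon\le M^2$ with $\sup M\to0$. So the mean value theorem, (1.2) and (2.1) give
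$$
\begin{aligned}
|\varepsilon\Delta_\theta'|+|\varepsilon\Delta_w'-\Gamma\Delta_w|&\le Cr_1M^{1/2}HP+CD,\\
|\varepsilon\Delta_z'-(i\nu+\tau\lambda)\Delta_z|&\le(Cr_1P+|\eta|)MH+CD .
\end{aligned}
$$
We use the elementary inequalities
$$
M(\tau)\int_0^{|\tau|}H\le C\varepsilon H(\tau),\qquad\int_{|\tau|}^\infty\frac MH\le\frac{C\varepsilon}{H(\tau)} .\tag{5.2}
$$

For $\Delta_\theta$ we integrate from $0$, where it vanishes. The first inequality in (5.2) gives
$$M^{1/2}|\Delta_\theta|\le Cr_1PH+CD/\varepsilon.$$

For $\Delta_z$ we integrate forwards from $-T_1$ if $\tau\le0$, and backwards from $T_1$ if $\tau>0$. The propagator from $s$ to $\tau$ has modulus $H(\tau)^2/H(s)^2\le1$, and $|\Delta_z(\pm T_1)|\le1$. The second inequality in (5.2) gives
$$
|\Delta_z|\le DH+C(r_1P+|\eta|)H+CD/\varepsilon .
$$

For $\Delta_w$ we integrate from $-T_1$. The propagator has norm at most $e^{-b(\tau-s)/\varepsilon}$. Since $T_1\to0$, we have $H(s)/H(\tau)\le e^{b(\tau-s)/(2\varepsilon)}$ for $s\le\tau$. Hence
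$$|\Delta_w|\le DH+Cr_1PH+CD.$$

Altogether $P\le Cr_1P+C(|\eta|+D/\varepsilon)$. We choose $r$ so that $Cr_1\le1/2$, and use $M\ge\sqrt\varepsilon$. ∎

**Lemma 6.** *One has $|\eta|\le e^ND$.*

*Proof.* Take $X,p,\Omega,\Lambda$ from Lemma 1 for the function $g$. Since $|\eta|\le2e^{-2\rho N}$, both $x$ and $\tilde x$ are $e^{-\rho N}$-solutions of the system with $g$. They have the same phase. By Lemma 2(ii), for $|\tau|\le T_0$ both are within $e^{-c_2N}$ of the same curve $X(\varphi(\tau),\tau)$.

Put $\zeta=p(\varphi(\tau),\tau)\,\Delta(\tau)$. The second equation in (2.2) gives
$$
\varepsilon\zeta'=\Lambda\zeta+\tau^2\big(\eta\,p_ze^{ik\cdot\tilde\theta}+\bar\eta\,p_{\bar z}e^{-ik\cdot\tilde\theta}\big)+O\big(e^{-c_2N}|\Delta|+D\big).
$$
Replacing $\tilde\theta$ by $\varphi+h$ costs $O(|\eta||k|e^{-c_2N})$. Multiply by $G$ and integrate:
$$
\eta I_++\bar\eta I_-=\varepsilon\big[G\zeta\big]_{-T_0}^{T_0}+O\Big(\int_{-T_0}^{T_0}|G|\big(e^{-c_2N}(|\Delta|+|\eta||k|)+D\big)d\tau\Big).
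$$

By (4.3), $|G|H\le e^{o(A)}$ on the whole interval, and $|G|H=e^{-36A+o(A)}$ at its ends. Lemmas 4 and 5, together with (4.1), now give
$$
e^{-16A}|\eta|\le e^{-35A}(|\eta|+D/\varepsilon)+e^AD .
$$
Therefore $|\eta|\le D/\varepsilon+2e^{17A}D\le e^ND$. ∎

## 6. Excluded phases

Let $\mathcal E(g,\varepsilon)$ be the set of phases of the canards for $(g,\varepsilon)$. By Ascoli's theorem, the set of pairs $(\xi,\theta)$ with $\theta\in\mathcal E(g,\varepsilon)$ is closed in the product topology.

Fix $\theta$ and all the $\xi_n$ with $n\ne k$. By Lemma 6, the values of $\xi_k$ for which $\theta\in\mathcal E(g,\varepsilon)$ form a set of diameter at most
$$
e^{N+2\rho|k|}D\le e^{C_1N^\chi}D,
$$
where $C_1$ depends on $\delta_0$ but not on $Q$. The probability of such a set is at most the square of its diameter. Take $Q\ge8C_1$. Fubini's theorem and Markov's inequality give
$$
\mathrm{Prob}\big(|\mathcal E(g,\varepsilon)|>D^{1/2}\big)\le e^{2C_1N^\chi}D^{3/2}\le D^{5/4}.\tag{6.1}
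$$

The exponent in (6.1) exceeds $1$ because $\xi_k$ is a complex parameter. This allows us to treat all values of $\varepsilon$ at once.

Start from a small $\varepsilon_1$ and put $\varepsilon_{j+1}=\varepsilon_j-\varepsilon_j^2D(\varepsilon_j)$. Then $\varepsilon_j\downarrow0$. Since $\varepsilon^{-2}D(\varepsilon)^{1/4}$ is bounded,
$$
\sum_jD(\varepsilon_j)^{5/4}=\sum_j(\varepsilon_j-\varepsilon_{j+1})\,\varepsilon_j^{-2}D(\varepsilon_j)^{1/4}<\infty .
$$
By the Borel–Cantelli lemma, almost every $g$ satisfies $|\mathcal E(g,\varepsilon_j)|\le D(\varepsilon_j)^{1/2}$ for all large $j$.

For such a $g$ and for $\varepsilon\in(\varepsilon_{j+1},\varepsilon_j]$, define
$$\mathcal E_\varepsilon=\mathcal E(g,\varepsilon_j),\qquad T_+=2T_1(\varepsilon).$$
Then $|\mathcal E_\varepsilon|\le e^{-N(\varepsilon)}$ for large $j$, and $T_+$ has the form stated in Theorem 2.

Consider a true solution, with parameter $\varepsilon$, that enters at $\tau_0\le-T_+$ and has exit time larger than $T_+$. We claim that it is a canard for $(g,\varepsilon_j)$. Indeed:

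- It solves the system with parameter $\varepsilon_j$ up to an error $C(\varepsilon_j-\varepsilon)/\varepsilon\le D(\varepsilon_j)$.
- Since $T(\varepsilon)\le T_1(\varepsilon_j)\le T_+$, Lemma 2(i) shows that it enters at $-T_1(\varepsilon_j)$.
- The radius $R$ is non-decreasing in $\varepsilon$, so the required bound holds on $[0,T_1(\varepsilon_j)]$.

Hence its phase belongs to $\mathcal E_\varepsilon$. This proves Theorem 2(i).

If $\Theta$ depends on $(\tau,\varepsilon)$ only, the phase is a translate of the initial angle, and (ii) follows. In the other case of (ii) we apply to $\mathcal E_\varepsilon$ the following lemma, proved in Appendix A4.

**Lemma 7.** *Let $\beta>0$, let $r$ be small, and let $-\varepsilon^\beta\le\tau_0\le-T$. For every measurable $\mathcal E\subset\mathbb T^d$, the initial data at $\tau_0$ with phase in $\mathcal E$ fill a fraction at most $C|\mathcal E|$ of $\mathbb T^d\times\{|u|\le R(\tau_0)\}$.*

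Theorem 2 is proved. ∎

To obtain the Corollary, take $u(\tau_0)=0$. The map $\theta(\tau_0)\mapsto\theta(0)$ is continuous and homotopic to the identity, hence onto. So some entering solution has phase outside $\mathcal E_\varepsilon$, and the delay lies between $cT$ and $T_+$.

For $\sigma=d-1$ we have $T=\varepsilon^\alpha$ and $T_+=C_+T$. For almost every $(\omega,\nu)$, assumption (b) holds with every $\sigma>d-1$, and the exponents of $T$ and $T_+$ both tend to $\alpha$ as $\sigma\downarrow d-1$. ∎

## 7. Conclusions

The following questions are not settled here.

(1) We have found the order of the delay but not its prefactor. The model of Appendix A1 suggests that the prefactor oscillates as $\varepsilon\to0$, in a way governed by the best approximations of $\nu$ by the numbers $k\cdot\omega$.

(2) We do not know when there are solutions that follow the torus for a time of order one. By Theorem 2 their phases would have to lie in $\mathcal E_\varepsilon$.

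(3) For entry times of order one and general $\Theta$, Theorem 2(i) controls most phases but not most initial data. Frequency locking on the torus before the bifurcation could concentrate the phases on a very small set.

(4) The upper bound requires $\sigma$ close to $d-1$, which covers almost all frequencies. Other frequencies remain to be studied, as do several slow variables coupled to the fast motion.

## Appendix A1. A linear model and the origin of the exponents

This Appendix is heuristic and is not used in the proofs. Take
$$\varepsilon\theta'=\omega+\tau\omega_1,\qquad \varepsilon z'=(i\nu+\tau)z+g(\theta),\qquad |g_k|\approx e^{-\rho|k|}.$$
The solution that is bounded in the past is
$$
z(\tau)=\frac1\varepsilon\,e^{(i\nu\tau+\tau^2/2)/\varepsilon}\int_{-\infty}^\tau g(\theta(s))\,e^{-(i\nu s+s^2/2)/\varepsilon}\,ds .
$$
Put $\delta_k=k\cdot\omega-\nu$ and $\mu_k=1-ik\cdot\omega_1$. Up to powers of $\varepsilon$ and $|k|$, the harmonic $k$ contributes to the complete integral a term of size $\exp(-\rho|k|-\delta_k^2/(2\varepsilon|\mu_k|^2))$. So $z$ should become large when
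$$
\tau^2\approx\min_k\Big(\frac{\delta_k^2}{|\mu_k|^2}+2\rho\varepsilon|k|\Big).
$$
For $|k|\approx N$ the smallest $|\delta_k|$ is typically $N^{1-d}$. The number $|\mu_k|$ is $1$ in the rigid case and of order $N$ in the drifting case. Balancing the two terms gives (1.3) with $\sigma=d-1$.

## Appendix A2. Normal forms of finite order

**Reduction to (1.1).** Let $\dot x=f(x,\varepsilon t)$ be analytic. Suppose that the frozen system at $\tau=0$ has an invariant torus near which, in analytic coordinates,
$$
\dot\theta=\omega+O(|u|),\qquad\dot z=i\nu z+O(|u|^2),\qquad\dot w=\Gamma w+O(|u|^2),
$$
with $\Gamma$ stable and $(\omega,\nu)$ as in (b). By changes of variables polynomial in $(u,\tau)$ we remove, in this order:

1. the terms linear in $u$ from the equation for $\theta$;
2. the terms of order $\tau$ from all equations, except the average $\tau\omega_1$;
3. the terms quadratic in $u$ from the equation for $z$;
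4. the terms of order $\tau u$ from the equation for $z$, except the average $\tau\lambda z$.

Each step requires inverting an operator $\omega\cdot\partial_\theta+B$ with $B$ a constant matrix. Each block of $B$ is either a scalar $ij\nu$ with $|j|\le3$, or has no imaginary eigenvalue. The value $j=0$ occurs only for the two averages that are retained.

By (b) the solutions are analytic on a smaller strip. No step recreates the terms removed earlier, and the dependence of the changes on $\tau$ adds terms $O(\varepsilon)$. The result is (1.1)–(1.2). If the equation for $\theta$ was $\dot\theta=\omega$, it is left unchanged.

**Higher orders.** Give $\tau$ weight $1$ and $\varepsilon$ weight $2$. The equation $\partial_\Omega X=F(X,\tau)$ can be solved in formal powers of $(\tau,\varepsilon)$. Indeed $\varepsilon\partial_\tau$ raises the weight, so at each weight one only has to invert the first two components of the operator $\mathcal L$ of Section 2.

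Truncating at a fixed weight gives a change of variables
$$
\theta=\hat\theta+\hat h(\hat\theta,\tau,\varepsilon),\qquad u=\hat u+\hat U(\hat\theta,\tau,\varepsilon),\qquad \hat h,\hat U=O(\tau^2+\varepsilon).\tag{A2.1}
$$
It preserves the form (1.1)–(1.2), with a smaller $\rho$.

Take the weight large, depending on $\beta$. Then for $|\tau|\le\varepsilon^\beta$ the new functions $\partial_\theta\Theta$, $Z$, $W$ and their $\theta$-derivatives are $O(\varepsilon^4)$ at $\hat u=0$, uniformly in $g$.

## Appendix A3. Proof of Lemma 3

This is the classical transference argument. For large $L$ consider the symmetric convex body
$$
K=\{y\in\mathbb R^d:\ |y|\le L,\ |y\cdot\omega|\le\gamma L^{-\sigma}\}.
$$
Its volume is at least $cL^{d-1-\sigma}$. By (b) its interior contains no nonzero integer point, so its successive minima satisfy $1\le\lambda_1\le\dots\le\lambda_d$.

Minkowski's second theorem [Ca] states that $\lambda_1\cdots\lambda_d\,\mathrm{vol}\,K\le2^d$. Hence $\lambda_d\le CL^{\sigma+1-d}$. The body $\lambda_dK$ contains $d$ linearly independent integer vectors. Rounding coordinates in this basis, we find for every $y\in\mathbb R^d$ a point $k\in\mathbb Z^d$ with
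$$
|k-y|\le C_0L^{\sigma+2-d},\qquad|(k-y)\cdot\omega|\le C_0L^{1-d}.
$$

Choose $L$ by $C_0L^{1-d}=\frac12\delta_0N^{-\sigma}$. Then $L^{\sigma+2-d}$ equals $N^\chi$ times a constant, and this constant is large when $\delta_0$ is small.

Take a vector $e$ with $|e|=1$ and $e\cdot\omega=0$. In the drifting case we also require $e\cdot\omega_1\ne0$. Apply the above to
$$
y=C_*L^{\sigma+2-d}e+\Big(\nu+\frac32\delta_0N^{-\sigma}\Big)\frac{\omega}{\omega\cdot\omega}.
$$
If $C_*$ is large, independently of $\delta_0$, the resulting $k$ has all the required properties. ∎

## Appendix A4. Proof of Lemma 7

We use the coordinates (A2.1) and drop the hats. The change has Jacobian $1+o(1)$, both on phase space and on the angles. It sends the initial data into $\{|u|\le2r|\tau_0|^{1/2}\}$.

By Fubini's theorem it is enough to prove the following, for each fixed $u(\tau_0)$ in this ball: the map $\theta(\tau_0)\mapsto\theta(0)$ is a diffeomorphism whose inverse has derivative bounded by $C$.

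Define
$$
V(\tau)=2r|\tau_0|^{1/2}e^{-a(\tau_0^2-\tau^2)/(4\varepsilon)}+\varepsilon^2,\qquad q=V^2+\tau^2+\varepsilon .
$$
On $[\tau_0,0]$ we have $\varepsilon V'\ge\frac a2\tau V$. Treating $\tau\le\tau_0/2$ and $\tau>\tau_0/2$ separately, we also find $V^2\le16r^2|\tau|+4\varepsilon^4$.

In the region $|u|\le V$, (2.1) and Appendix A2 give
$$
\begin{gathered}
Z,\ \partial_\theta Z=O(qV),\qquad\partial_uZ=O(q),\\
W,\ \partial_\theta W,\ \partial_\theta\Theta=O(\sqrt q\,V),\qquad\partial_uW,\ \partial_u\Theta=O(\sqrt q).
\end{gathered}
$$

Let $(\delta\theta,\delta u)$ solve the variational equation, with $\delta u(\tau_0)=0$ and $\delta\theta(\tau_0)\ne0$. As long as $|u|\le V$ and $|\delta u|\le V|\delta\theta|$, the argument that led to (3.2) gives
$$
\begin{gathered}
\frac\varepsilon2(|u|^2)'\le a\tau|u|^2+CqV^2,\qquad
\frac\varepsilon2(|\delta u|^2)'\le a\tau|\delta u|^2+CqV^2|\delta\theta|^2,\\
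\varepsilon|\delta\theta'|\le C\sqrt q\,V|\delta\theta| .
\end{gathered}
$$
Let $y$ be either $|u|$ or $|\delta u|/|\delta\theta|$. Since $V\le\sqrt q$, at a time when $y=V$ we have $\varepsilon y'\le(a\tau+Cq)V$.

If $r$ is small and $C'$ is large, then $Cq<\frac a2|\tau|$ on $[\tau_0,-C'\varepsilon]$. So neither function can cross $V$ on this interval. Moreover
$$
\frac1\varepsilon\int_{\tau_0}^0\sqrt q\,V\,d\tau\le C ,
$$
and hence $|\delta\theta(-C'\varepsilon)|\ge c\,|\delta\theta(\tau_0)|$.

The remaining interval $[-C'\varepsilon,0]$ has bounded length in the fast time, and $\partial_x\Theta=o(1)$ on it. There $|\delta\theta|$ changes by a factor $1+o(1)$.

The map $\theta(\tau_0)\mapsto\theta(0)$ is therefore a local diffeomorphism whose inverse derivative is bounded. It is a covering of $\mathbb T^d$ homotopic to the identity, hence a diffeomorphism. ∎

## References

[Ba] C. Baesens, *Gevrey series and dynamic bifurcations for analytic slow-fast mappings*, Nonlinearity **8** (1995), 179–201.

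[BER] S.M. Baer, T. Erneux, J. Rinzel, *The slow passage through a Hopf bifurcation: delay, memory effects, and resonance*, SIAM Journal on Applied Mathematics **49** (1989), 55–71.

[BB] B.L.J. Braaksma, H.W. Broer, *On a quasi-periodic Hopf bifurcation*, Annales de l'Institut Henri Poincaré, Analyse Non Linéaire **4** (1987), 115–168.

[Ca] J.W.S. Cassels, *An introduction to the geometry of numbers*, Springer, Berlin, 1959.

[CI] A. Chenciner, G. Iooss, *Bifurcations de tores invariants*, Archive for Rational Mechanics and Analysis **69** (1979), 109–198.

[DGJS] A. Delshams, V. Gelfreich, À. Jorba, T.M. Seara, *Exponentially small splitting of separatrices under fast quasiperiodic forcing*, Communications in Mathematical Physics **189** (1997), 35–71.

[HSY] B.R. Hunt, T. Sauer, J.A. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bulletin of the American Mathematical Society **27** (1992), 217–238.

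[JRV] À. Jorba, R. Ramírez-Ros, J. Villanueva, *Effective reducibility of quasi-periodic linear equations close to constant coefficients*, SIAM Journal on Mathematical Analysis **28** (1997), 178–188.

[N1] A.I. Neishtadt, *Persistence of stability loss for dynamical bifurcations I, II*, Differential Equations **23** (1987), 1385–1391; **24** (1988), 171–176.

[N2] A.I. Neishtadt, *On maximal delay of stability loss for dynamical bifurcations*, arXiv:2606.07662, 2026.

[NST] A.I. Neishtadt, C. Simó, D.V. Treschev, *On stability loss delay for a periodic trajectory*, Nonlinear dynamical systems and chaos, 253–278, Birkhäuser, Basel, 1996.

[NT] A.I. Neishtadt, D.V. Treschev, *Dynamical phenomena connected with stability loss of equilibria and periodic trajectories*, Russian Mathematical Surveys **76** (2021), 883–926.

[RT] D. Ruelle, F. Takens, *On the nature of turbulence*, Communications in Mathematical Physics **20** (1971), 167–192.

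[Sh] M.A. Shishkova, *Examination of a system of differential equations with a small parameter in the highest derivatives*, Soviet Mathematics Doklady **14** (1973), 483–487.

[Si] C. Simó, *Averaging under fast quasiperiodic forcing*, Hamiltonian mechanics (Toruń, 1993), 13–34, Plenum, New York, 1994.

[Su] J. Su, *Effects of periodic forcing on delayed bifurcations*, Journal of Dynamics and Differential Equations **9** (1997), 561–625.
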